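\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Nonlinear random perturbations of PDEs]{A short proof of well-posedness and large deviations for nonlinear random perturbations of PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cerrai, Guatteri and Tessitore constructed global classical solutions for a family of quasi-linear parabolic equations with small viscosity on a Hilbert space, and proved a large deviation principle for the associated stochastic PDE. We give a simpler proof of both results, under weaker assumptions. A change of scale removes the small parameter, an invariant set of initial data replaces the a priori estimates, and one identity gives the probabilistic representation, the maximum principle and uniqueness.
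\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup on a separable Hilbert space $H$ and let $b:H\to H$ be Lipschitz. The evolution equation
\begin{equation}\label{det}
Z'(s)=AZ(s)+b(Z(s)),\qquad Z(0)=y\in H,
\end{equation}
has a unique mild solution $Z^y$. If a noise $\sqrt\e\,\sigma\,dW$ is added to \eqref{det}, the mean of an observable $g$ solves a linear Kolmogorov equation. If $\sigma$ is allowed to depend on that mean, the Kolmogorov equation turns into the quasi-linear problem
\begin{equation}\label{pde}
\left\{\begin{aligned}
&D_tu_\e(t,x)=\frac\e2\Tr\big[\sigma\sigma^\star(x,u_\e(t,x))D^2u_\e(t,x)\big]+\langle Ax+b(x),Du_\e(t,x)\rangle,\\
&u_\e(0,x)=g(x),
\end{aligned}\right.
\end{equation}
and the perturbed system on the time interval $[0,t]$ is
\begin{equation}\label{spde}
dX(s)=\big[AX(s)+b(X(s))\big]ds+\sqrt\e\,\sigma\big(X(s),u_\e(t-s,X(s))\big)\,dW_s,\qquad X(0)=x.
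\end{equation}

Such perturbations were introduced by Freidlin and Koralov \cite{FK} for $H=\R^d$, where \eqref{pde} is covered by classical parabolic theory. Cerrai, Guatteri and Tessitore \cite{CGT} treated the infinite dimensional case when $\sigma\sigma^\star=Q+\delta f$, with $f$ of trace class and $\delta$ small. They showed that \eqref{pde} has a global classical solution for every $\e\in(0,1)$, that \eqref{spde} is well posed, and that the solutions of \eqref{spde} satisfy a large deviation principle. In the later paper \cite{CGT2} they write the coefficient in \eqref{spde} as a conditional expectation and obtain large deviations for reaction-diffusion equations without using \eqref{pde}. That approach needs $\e$ to be small in terms of $t$, and it does not produce classical solutions.

Here we prove the three theorems of \cite{CGT} again, without using any of its lemmas. Numbered references to \cite{CGT} are to the arXiv version of August 2022, and Remark \ref{compare} makes precise two points of its statements. The simplifications are the following.

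First, we rescale time and space so that $\e=1$ and $b$ is small, at no cost in the relevant constants. The analytic estimates are then needed only for $\e=1$ and $t\leq2$, and no powers of $\e$ or exponential weights have to be carried through them.

Second, we prove no a priori estimate on derivatives. At time one, the local solution differs by a small error from $R_1g$, where $R_t$ is the Ornstein-Uhlenbeck semigroup. The H\"older norm of $R_1g$ is controlled by the supremum norm of $g$, and the supremum norm does not increase along solutions. Hence the time-one map preserves a fixed set of initial data and can be iterated. This replaces Lemma 7.1 of \cite{CGT} and the interpolation inequalities of its Lemma 2.1.

Third, we obtain the formula $u_\e(t,x)=\E g(X(t))$ from the mild form of \eqref{pde}, by Fubini's theorem. The approximating stochastic PDEs of \cite[Theorem 6.3 and Lemma 6.5]{CGT} are not needed, and the same computation gives uniqueness. Finally, both conditions in the weak convergence criterion for large deviations follow from one deterministic inequality, with no moment estimates for the solutions and no Skorokhod representation.

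\medskip

From \cite{CGT} we keep the mild formulation in weighted H\"older spaces, the use of the probabilistic representation as a maximum principle, and the comparison of $u_\e(s,y)$ with $g(Z^y(s))$. Lemma \ref{schauder} is a weighted form of the Schauder estimate of Cannarsa and Da Prato \cite{CDP}, and we prove it by the semigroup method of \cite{LR} and \cite{CGT}. Linear trace-class perturbations of Ornstein-Uhlenbeck operators were studied by Zambotti \cite{Zam}. Applying It\^o's formula to $e^{(\tau-r)A}X(r)$ is the idea behind the mild It\^o formula of Da Prato, Jentzen and R\"ockner \cite{DJR}. Making lower order terms small by scaling is a standard device in regularity theory, and continuation by time steps of fixed length is used for forward-backward systems by Delarue \cite{Del}. Lipschitz dependence on an additive forcing, as in Lemma \ref{stab}, is also exploited in \cite{CGT2}, where it is attributed to Salins. The large deviation criterion is that of Budhiraja and Dupuis \cite{BD}, in the form given by Matoussi, Sabbagh and Zhang \cite{MSZ}.

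\section{Notations and preliminaries}

\subsection{Operator and function spaces}
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $H$, and $\cL$, $\cL_2$, $\cL_1$ for the spaces of bounded, Hilbert-Schmidt and trace-class operators on $H$. The process $W$ is a cylindrical Wiener process on $H$.

The supremum norm of a function on $H$ is $\|\cdot\|_0$, and $[\,\cdot\,]_\theta$ is its H\"older seminorm of order $\theta\in(0,1)$. For an integer $n\geq0$, the space $C^n_b(H)$ consists of the functions whose Fr\'echet derivatives of order at most $n$ are bounded and uniformly continuous, and $\|\phi\|_n=\sum_{j\leq n}\|D^j\phi\|_0$. The space $C_b^{n+\theta}(H)$ has norm $\|\phi\|_{n+\theta}=\|\phi\|_n+[D^n\phi]_\theta$. We use the interpolation inequality \cite[Theorem 2.3.5]{DPZ2}
\begin{equation}\label{interp}
\|\phi\|_{(1-a)\alpha_0+a\alpha_1}\leq C\,\|\phi\|_{\alpha_0}^{1-a}\|\phi\|_{\alpha_1}^{a},\qquad 0\leq\alpha_0<\alpha_1,\quad a\in[0,1],
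\end{equation}
where $C$ depends only on the exponents.

\subsection{The Ornstein-Uhlenbeck semigroup}
Let $Q\in\cL$ be symmetric, and suppose that for some $q,c>0$
\begin{equation}\label{AQ}
Q\geq qI,\qquad \|e^{tA}\|_{\cL_2}\leq c\,t^{-1/4},\quad t\in(0,1].
\end{equation}
By the semigroup law, $t\mapsto e^{tA}\in\cL_2$ is continuous for $t>0$. Put $M=\sup_{t\leq2}\|e^{tA}\|_\cL$.

We distinguish two kinds of constants. A capital $C$ depends only on $M$, $q$, the H\"older exponents involved and the constant $L$ of Hypothesis \ref{H1} below. A lower case $c$ may depend on all the data and on the length of the time interval.

If $\Phi$ is a predictable operator-valued process with $\|\Phi\|_\cL\leq K$, then by \eqref{AQ} and the factorization method \cite[Sections 5.3 and 7.1]{DPZ} its stochastic convolution has a continuous version, and
\begin{equation}\label{conv}
\E\sup_{s\leq t}\Big|\int_0^se^{(s-r)A}\Phi(r)\,dW_r\Big|^2\leq c\,K^2.
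\end{equation}

The continuous martingale $\xi_t=\int_0^te^{sA}Q^{1/2}dW_s$ has covariance $Q_t=\int_0^te^{sA}Qe^{sA^\star}ds$, and the Ornstein-Uhlenbeck semigroup is
\[R_t\phi(x)=\E\,\phi(e^{tA}x+\xi_t).\]
For $\phi\in C^2_b(H)$, It\^o's formula gives
\begin{equation}\label{heat}
\E\,\phi(y+\xi_t)=\phi(y)+\frac12\int_0^t\E\Tr\big[e^{rA}Qe^{rA^\star}D^2\phi(y+\xi_r)\big]dr.
\end{equation}
For $t\in(0,2]$ and $h\in H$ we have
\[t\,|e^{tA^\star}h|^2\leq M^2\int_0^t|e^{sA^\star}h|^2ds\leq M^2q^{-1}\langle Q_th,h\rangle.\]
Hence $\Lambda_t=Q_t^{-1/2}e^{tA}$ is defined on all of $H$ and $\|\Lambda_t\|_\cL\leq M(qt)^{-1/2}$ (see \cite[Appendix B]{DPZ}). The Cameron-Martin formula then shows \cite[Theorem 6.2.2]{DPZ2} that, for bounded Borel $\phi$, the function $R_t\phi$ is smooth and
\begin{equation}\label{CM}
\langle DR_t\phi(x),h\rangle=\E\big[\phi(e^{tA}x+\xi_t)\,\zeta_t(\Lambda_th)\big],\qquad \|D^nR_t\phi\|_0\leq C_n\|\Lambda_t\|_\cL^n\|\phi\|_0.
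\end{equation}
Here $C_n$ depends only on $n$, and $\zeta_t(z)=\langle Q_t^{-1/2}z,\xi_t\rangle$ is extended to a linear isometry from $H$ into $L^2(\Omega)$.

Apply the last bound to $\phi$ and to $\phi(\cdot+e^{tA}h)-\phi$. This gives $\|R_t\phi\|_{n+\alpha}\leq Ct^{-n/2}\|\phi\|_\alpha$ for $\alpha\in[0,1)$. Interpolating between $n=0$ and $n=3$, we get
\begin{equation}\label{smooth}
\|R_t\phi\|_{\alpha'}\leq C\,t^{-(\alpha'-\alpha)/2}\|\phi\|_\alpha,\qquad \alpha\in[0,1),\quad\alpha'\in[\alpha,3],\quad t\in(0,2].
\end{equation}
All these bounds hold on any bounded time interval, with $c$ in place of $C$.

\begin{Lemma}\label{trace}
Let $\phi\in C^\theta_b(H)$, with $\theta\in(0,1)$. Then $DR_t\phi(x)\in H$ and $D^2R_t\phi(x)\in\cL_1$ are continuous functions of $(t,x)\in(0,\infty)\times H$, and
\[\|D^2R_t\phi(x)\|_{\cL_1}\leq c\,t^{\theta/2-5/4}\|\phi\|_\theta,\qquad t\in(0,T].\]
\end{Lemma}

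\begin{proof}
Fix $a>0$ and put $\psi=R_a\phi$. For $s>0$,
\[DR_{a+s}\phi(x)=e^{sA^\star}\E\, D\psi(e^{sA}x+\xi_s),\qquad D^2R_{a+s}\phi(x)=e^{sA^\star}\,\E\big[D^2\psi(e^{sA}x+\xi_s)\big]\,e^{sA}.\]
The continuity follows, because $e^{sA}$ is continuous in $\cL_2$. If instead we differentiate the first formula by means of \eqref{CM}, we find
\[D^2R_{a+s}\phi(x)=e^{sA^\star}K\Lambda_s,\qquad Kz=\E\big[D\psi(e^{sA}x+\xi_s)\,\zeta_s(z)\big].\]
Bessel's inequality gives $\|K\|_{\cL_2}\leq\|D\psi\|_0\leq c\,a^{(\theta-1)/2}\|\phi\|_\theta$. Also $\|e^{sA}\|_{\cL_2}\|\Lambda_s\|_\cL\leq c\,s^{-3/4}$. Now take $a=s=t/2$.
\end{proof}

\section{Assumptions and main results}

\subsection{Assumptions}

\begin{Hypothesis}\label{H1}
The map $\sigma:H\times\R\to\cL$ is Lipschitz, and
\[\sigma\sigma^\star(x,r)=Q+\delta f(x,r)\]
for some symmetric $Q\in\cL$, some $\delta\geq0$ and some $f:H\times\R\to\cL_1$ which is differentiable in $r$. For some constant $L$, the maps $f$ and $\partial_rf$ are $L$-Lipschitz and $\|f(x,r)\|_{\cL_1}\leq L(1+|r|)$.
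\end{Hypothesis}

\begin{Hypothesis}\label{H2}
The operator $A$ generates a $C_0$-semigroup, and \eqref{AQ} holds.
\end{Hypothesis}

\begin{Hypothesis}\label{H3}
The drift $b:H\to H$ is bounded and Lipschitz.
\end{Hypothesis}

These hypotheses are in force from now on. Since $\|\sigma\|^2_\cL=\|Q+\delta f\|_\cL$, the map $\sigma$ is bounded on $H\times J$ for every bounded interval $J$. Hypothesis \ref{H2} holds, for example, when $Q=I$ and $A$ is the Dirichlet or Neumann Laplacian on a bounded interval.

\begin{Remark}
The assumptions of \cite{CGT} imply ours. Hypotheses \ref{H1} and \ref{H3} are its Hypotheses 1 and 4. Its Hypothesis 2 gives, for $t\leq 1$,
\[\|\Lambda_t\|_\cL\leq c\,t^{-1/2},\qquad \|\Lambda_tQe^{tA^\star}\|_{\cL_2}\|\Lambda_t\|_\cL^{1/2}\leq c\,t^{-1}.\]
The first bound yields $|e^{tA^\star}h|^2\leq c\,t^{-1}\langle Q_th,h\rangle$, and letting $t\downarrow0$ we get $Q\geq qI$. Next, $e^{tA}=Q_t^{1/2}\Lambda_t$ and $\|Q_t\|_\cL\leq ct$, so $\|\Lambda_t\|^{-1}_\cL\leq c\,t^{1/2}$ for small $t$. The second bound and the inequality $\|S^2\|_{\cL_2}\leq\|SS^\star\|_{\cL_2}$ then give
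\[q\,\|e^{2tA}\|_{\cL_2}\leq\|e^{tA}Qe^{tA^\star}\|_{\cL_2}\leq c\,t^{1/2}\|\Lambda_tQe^{tA^\star}\|_{\cL_2}\leq c\,t^{-1/4}\]
for small $t$, and \eqref{AQ} follows. We need neither the exponential decay of $e^{tA}$ nor Hypothesis 3 of \cite{CGT}.

In \cite{CGT} the second order coefficient appears both as $\sigma\sigma^\star$ and as $\sigma^\star\sigma$. The three theorems below hold with either reading. For the second one, apply our results on $u_\e$ with $\sigma^\star$ in place of $\sigma$. The remaining arguments, in Sections \ref{secspde} and \ref{secldp}, use only the boundedness and Lipschitz properties of $\sigma$.
\end{Remark}

\subsection{Main results}
Fix $\eta\in(1/2,1)$ and $g\in C^\eta_b(H)$. Smoother data are of course included. For $\theta\in(0,\eta)$ put
\[\beta=1-\frac{\eta-\theta}2<1.\]
Let $E^\theta_T$ be the Banach space of continuous functions $u:[0,T]\times H\to\R$ such that
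\[\tn{u}=\sup_{0<t\leq T}\Big(\|u(t)\|_\eta+t^\beta\|u(t)\|_{2+\theta}\Big)<\infty.\]
Let $R^\e_t$ be the Ornstein-Uhlenbeck semigroup with $\e Q$ in place of $Q$, and set
\[B_\psi\phi(x)=\frac{\e\delta}2\Tr\big[f(x,\psi(x))D^2\phi(x)\big]+\langle b(x),D\phi(x)\rangle,\qquad\gamma_u(t)=B_{u(t)}u(t).\]

\begin{Definition}
A \emph{mild solution} of \eqref{pde} on $[0,T]$ is a function $u$ which belongs to $E^\theta_T$ for some $\theta\in(0,\eta)$ and satisfies, at every point of $H$,
\begin{equation}\label{mild}
u(t)=R^\e_tg+\int_0^tR^\e_{t-s}\gamma_u(s)\,ds,\qquad t\in[0,T].
\end{equation}
A function on $[0,\infty)\times H$ is a mild solution if it is one on every $[0,T]$.
\end{Definition}

\begin{Definition}\label{defcl}
A continuous function $u$ on $[0,\infty)\times H$ with $u(0)=g$ is a \emph{classical solution} of \eqref{pde} if the following holds for all $t>0$. We have $u(t)\in C^2_b(H)$ and $QD^2u(t,x)\in\cL_1$ for every $x\in H$. For every $x\in D(A)$, the derivative $D_tu(t,x)$ exists and \eqref{pde} is satisfied.
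\end{Definition}

We call $u$ \emph{regular} if, for some $\theta\in(0,\eta)$ and all $0<a<T$, it belongs to $E_T^\theta$ and $D^2u:[a,T]\times H\to\cL_1$ is bounded and continuous.

\begin{Theorem}\label{teo1}
There is $\bar\delta>0$, depending only on $M,q,L,\eta$ and $\|g\|_\eta$, such that for all $\delta\leq\bar\delta$ and $\e\in(0,1)$ problem \eqref{pde} has a unique mild solution $u_\e$ on $[0,\infty)$. It is also the unique regular classical solution. Moreover, $\|u_\e(t)\|_0\leq\|g\|_0$, and for every $\alpha\in[\eta,5/2]$
\begin{equation}\label{bound}
\|u_\e(t)\|_\alpha\leq c\,\e^{-\alpha}(t\wedge1)^{-(\alpha-\eta)/2}\|g\|_\eta,\qquad t>0,
\end{equation}
with $c$ independent of $t$, $\e$ and $g$.
\end{Theorem}

\begin{Remark}\label{compare}
Let $\vartheta\in(0,\eta-1/2)$ and $\varrho=(1-\eta+\vartheta)/2$. Taking $\alpha=\eta$, $1+\vartheta$ and $2+\vartheta$ in \eqref{bound}, we obtain
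\[\sup_{t>0}\Big(\|u_\e(t)\|_\eta+(t\wedge1)^{\varrho}\|Du_\e(t)\|_\vartheta+(t\wedge1)^{\varrho+\frac12}\|D^2u_\e(t)\|_\vartheta\Big)\leq c\,\e^{-5/2}\|g\|_\eta.\]
This contains the estimate of \cite[Theorem 3.4]{CGT}. Two points of that statement cannot be taken literally, as one sees already for $H=\R$, $A=-1$, $\sigma=Q=1$ and $f=b=0$.

(1) Continuity in time has to mean joint continuity in $(t,x)$, and not continuity in the H\"older norms. Indeed, for $g(x)=\sin x$ the solution $e^{-\e Q_t/2}\sin(e^{-t}x)$ is not continuous in $t$ for the supremum norm.

(2) Uniqueness needs a class smaller than that of Definition \ref{defcl}. Chung and Kim \cite{CK} constructed a nonzero continuous solution $w$ of $\partial_tw=\partial_x^2w$ with $w(0)=0$ and $|w(t,x)|\leq ce^{c/t}$. Then $w(\e Q_t/2,e^{-t}x)$ is a nonzero classical solution with $g=0$. The argument in \cite[Subsection 7.1]{CGT} concerns solutions of \eqref{mild} in the weighted H\"older class, and all of these are mild solutions in our sense. For classical solutions not known to satisfy \eqref{mild}, we claim uniqueness only among the regular ones.
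\end{Remark}

In the next two theorems $\delta\leq\bar\delta$, and $t>0$ and $x\in H$ are fixed. With $\Sigma_\e(s,y)=\sigma(y,u_\e(t-s,y))$, the controlled version of \eqref{spde} reads, in mild form,
\begin{equation}\label{cspde}
\begin{aligned}
X(s)=e^{sA}x&+\int_0^se^{(s-r)A}\big[b(X(r))+\Sigma_\e(r,X(r))\varphi(r)\big]dr\\
&+\sqrt\e\int_0^se^{(s-r)A}\Sigma_\e(r,X(r))\,dW_r.
\end{aligned}
\end{equation}
Let $S_N=\{\varphi\in L^2(0,t;H):\int_0^t|\varphi(s)|^2ds\leq N\}$.

\begin{Theorem}\label{teo2}
Let $\e\in(0,1)$, $N>0$, and let $\varphi$ be a predictable process with paths in $S_N$. Then \eqref{cspde} has a unique adapted solution $X^{t,x}_{\varphi,\e}\in L^2(\Omega;C([0,t];H))$.
\end{Theorem}

For $\varphi=0$ we write $X^{t,x}_\e$.

\begin{Theorem}\label{teo3}
Suppose also that $g$ is Lipschitz. For every $\varphi\in L^2(0,t;H)$ the equation
\begin{equation}\label{skel}
X'(s)=AX(s)+b(X(s))+\sigma\big(X(s),g(Z^{X(s)}(t-s))\big)\varphi(s),\qquad X(0)=x,
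\end{equation}
has a unique mild solution $X^{t,x}_\varphi\in C([0,t];H)$. As $\e\downarrow0$, the laws of $X^{t,x}_\e$ satisfy a large deviation principle in $C([0,t];H)$ with speed $\e$ and action functional
\[I_{t,x}(X)=\frac12\inf\Big\{\int_0^t|\varphi(s)|^2ds\ :\ X=X^{t,x}_\varphi\Big\}.\]
The level sets of $I_{t,x}$ are compact.
\end{Theorem}

\section{The well-posedness of the stochastic PDE}\label{secspde}

The following lemma reduces Theorem \ref{teo2} to Theorem \ref{teo1}.

\begin{Lemma}\label{lemspde}
The conclusion of Theorem \ref{teo2} holds for every $\e>0$ if $u_\e$ is replaced by any $u\in E^\theta_t$.
\end{Lemma}

\begin{proof}
Let $\mathcal TX$ be the right-hand side of \eqref{cspde}. The coefficients $b$ and $\Sigma_\e$ are bounded, so \eqref{conv} gives $\mathcal TX\in L^2(\Omega;C([0,t];H))$ for every predictable $X$. Fix $t'<t$. Then $\Sigma_\e(s,\cdot)$ is Lipschitz, uniformly in $s\leq t'$. By the Cauchy-Schwarz inequality, the It\^o isometry and \eqref{AQ},
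\[\E|\mathcal TX(s)-\mathcal TY(s)|^2\leq c_{N,t'}\int_0^s(s-r)^{-1/2}\,\E|X(r)-Y(r)|^2dr,\qquad s\leq t'.\]
Thus $\mathcal T$ is a contraction for the norm $\sup_{s\leq t'}e^{-\lambda s}(\E|X(s)|^2)^{1/2}$ when $\lambda$ is large. The fixed points for different $t'$ agree, so there is a unique solution $X$ on $[0,t)$. The process $\mathcal TX$ is its continuous extension to $[0,t]$.
\end{proof}

\section{Local existence of mild solutions}\label{secloc}

In this section $\e=1$ and $\theta\in(0,\eta)$.

\begin{Lemma}\label{nonlin}
If $u,v\in E^\theta_T$ have norm at most $\rho$, then $\gamma_u$ is continuous on $(0,T]\times H$ and
\[t^\beta\|\gamma_u(t)-\gamma_v(t)\|_\theta\leq C\big[\delta(1+\rho)^2+\|b\|_\theta\big]\tn{u-v},\qquad t\in(0,T].\]
In particular, taking $v=0$, we have $\|\gamma_u(t)\|_\theta\leq c\,t^{-\beta}$.
\end{Lemma}

\begin{proof}
For $h,k\in H$, the functions $\langle Du,h\rangle$ and $\langle D^2u\,h,k\rangle$ are uniform limits of difference quotients of $u$ on each strip $[a,T]\times H$, $a>0$. Hence they are continuous. As $Du$ and $D^2u$ are bounded on these strips, and $b$ and $f(\cdot,u)$ are continuous in $H$ and $\cL_1$, the function $\gamma_u$ is continuous.

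Let $\|\phi\|_\theta,\|\psi\|_\theta\leq C\rho$. By Hypothesis \ref{H1}, the $\cL_1$-valued functions $f(\cdot,\phi)$ and $\partial_rf(\cdot,\phi)$ have $C^\theta_b$ norm at most $C(1+\rho)$. Here one uses the Lipschitz bound for increments of length at most one, and the supremum bound for the others. The H\"older norm is submultiplicative, and
\[f(\cdot,\phi)-f(\cdot,\psi)=(\phi-\psi)\int_0^1\partial_rf(\cdot,a\phi+(1-a)\psi)\,da.\]
Therefore $\|f(\cdot,\phi)-f(\cdot,\psi)\|_\theta\leq C(1+\rho)\|\phi-\psi\|_\theta$. The estimate now follows from
\[\gamma_u-\gamma_v=B_u(u-v)+\frac\delta2\Tr\big[(f(\cdot,u)-f(\cdot,v))D^2v\big].\qedhere\]
\end{proof}

\begin{Lemma}\label{schauder}
There is $C_0\geq1$, depending only on $M,q,\eta,\theta$, such that, in the norm of $E^\theta_2$,
\begin{equation}\label{lin}
\tn{R_\cdot\phi}\leq C_0\|\phi\|_\eta,\qquad\|R_1\phi\|_\eta\leq C_0\|\phi\|_0,\qquad\tn{w}\leq C_0\sup_{0<s\leq2}s^\beta\|\gamma(s)\|_\theta.
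\end{equation}
Here $\phi\in C^\eta_b(H)$, the function $\gamma$ is continuous on $(0,2]\times H$ and makes the last supremum finite, and $w(t)=\int_0^tR_{t-s}\gamma(s)\,ds$.
\end{Lemma}

\begin{proof}
The functions $R_t\phi(x)$ and $w(t,x)$ are continuous by dominated convergence. The first two bounds are cases of \eqref{smooth}. For the third, let $\|\gamma(s)\|_\theta\leq s^{-\beta}$. By \eqref{smooth},
\[\|w(t)\|_\eta\leq C\int_0^t(t-s)^{\beta-1}s^{-\beta}ds\leq C,\qquad\|w(t)\|_2\leq C\int_0^t(t-s)^{\theta/2-1}s^{-\beta}ds\leq Ct^{-\beta}.\]
Fix $h\in H$ and put $k(r)=\min\{r^{\theta/2-1},|h|\,r^{(\theta-3)/2}\}$, so that $\int_0^\infty k(r)\,dr=C|h|^\theta$. By \eqref{smooth} with $\alpha'=2$ and $\alpha'=3$,
\[\|D^2w(t,x+h)-D^2w(t,x)\|_\cL\leq C\int_0^tk(t-s)s^{-\beta}ds\leq\frac Ct\int_0^tk(r)\,dr\int_0^ts^{-\beta}ds\leq Ct^{-\beta}|h|^\theta.\]
The middle step is Chebyshev's integral inequality, which applies because $k(t-s)$ increases with $s$ and $s^{-\beta}$ decreases.
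\end{proof}

\begin{Proposition}\label{local}
There is $\kappa>0$, depending only on $M,q,L,\eta,\theta$, with the following property. Suppose that $m\geq0$, $\|g\|_\eta\leq2C_0m$ and
\begin{equation}\label{small}
\delta(1+m)^2+\|b\|_\theta\leq\kappa.
\end{equation}
Then \eqref{pde} has a mild solution $u\in E^\theta_2$ such that
\[\tn u\leq3C_0^2m,\qquad\|u(1)\|_\eta\leq C_0(\|g\|_0+m).\]
\end{Proposition}

\begin{proof}
Let $\Gamma u(t)=\int_0^tR_{t-s}\gamma_u(s)\,ds$. By Lemmas \ref{nonlin} and \ref{schauder}, we can choose $\kappa$ so that $\Gamma$ has Lipschitz constant at most $1/(3C_0)$ on the closed ball of radius $3C_0^2m$ in $E^\theta_2$. Since $\Gamma0=0$, we have $\tn{\Gamma u}\leq C_0m$ on this ball. Also $\tn{R_\cdot g}\leq2C_0^2m$. Hence $u\mapsto R_\cdot g+\Gamma u$ is a contraction of the ball into itself. Its fixed point satisfies
\[\|u(1)\|_\eta\leq\|R_1g\|_\eta+\tn{\Gamma u}\leq C_0\|g\|_0+C_0m.\qedhere\]
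\end{proof}

\section{Further properties of mild solutions}

The results of this section need no smallness assumption and hold for every $\e>0$. In the proofs we take $\e=1$, as we may after replacing $\sigma,Q,f$ by $\sqrt\e\,\sigma,\e Q,\e f$.

\begin{Theorem}\label{rep}
Problem \eqref{pde} has at most one mild solution $u$ on $[0,T]$. If $t\leq T$ and $X$ solves \eqref{spde} with $u_\e=u$, then
\[u(t,x)=\E\,g(X(t)).\]
In particular, $\|u(t)\|_0\leq\|g\|_0$.
\end{Theorem}

\begin{proof}
Let $u$ be a mild solution and let $X$ be given by Lemma \ref{lemspde}. Write $B^r=B_{u(t-r)}$.

\emph{Step 1.} For $\tau\in(0,t]$, $\theta\in(0,1)$ and $\phi\in C^\theta_b(H)$, we claim that
\begin{equation}\label{duhamel}
\E\,\phi(X(\tau))=R_\tau\phi(x)+\E\int_0^\tau\big(B^rR_{\tau-r}\phi\big)(X(r))\,dr.
\end{equation}
By \eqref{smooth}, the integrand is bounded by $c(\tau-r)^{\theta/2-1}\|\phi\|_\theta$.

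Assume first that $\phi\in C^2_b(H)$. The process $Y(r)=e^{(\tau-r)A}X(r)$ is an It\^o process on $[0,\tau]$, with
\[dY(r)=e^{(\tau-r)A}\big[b(X(r))\,dr+\sigma(X(r),u(t-r,X(r)))\,dW_r\big].\]
Let $F(r,y)=\E\,\phi(y+\xi_{\tau-r})$. Then $F(r,e^{(\tau-r)A}z)=R_{\tau-r}\phi(z)$ and, by \eqref{heat},
\[D_rF=-\frac12\Tr\big[e^{(\tau-r)A}Qe^{(\tau-r)A^\star}D^2F\big].\]
For $\tau'<\tau$, the functions $F,D_rF,DF,D^2F$ are bounded and uniformly continuous on $[0,\tau']\times H$, so It\^o's formula applies to $F(r,Y(r))$. The term $D_rF$ cancels the contribution of $Q$ to the second order term, and the remaining drift is $(B^rR_{\tau-r}\phi)(X(r))$. Taking expectations and letting $\tau'\uparrow\tau$ gives \eqref{duhamel}. For $\phi\in C^\theta_b(H)$, apply this to $R_h\phi$ and let $h\downarrow0$, using Lemma \ref{trace} and dominated convergence.

\emph{Step 2.} Let $v\in E^\theta_T$ be any mild solution with initial datum $g$. Write \eqref{duhamel} for $\phi=\gamma_v(t-\tau)$, integrate over $\tau\in(0,t)$, and add \eqref{duhamel} for $\phi=g$ and $\tau=t$. The function $(\tau-r)^{\theta/2-1}(t-\tau)^{-\beta}$ is integrable on $\{0<r<\tau<t\}$, so we can exchange the two integrals and take $B^r$ outside the integral in $\tau$. By \eqref{mild},
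\[R_{t-r}g+\int_r^tR_{\tau-r}\gamma_v(t-\tau)\,d\tau=v(t-r),\qquad0\leq r<t.\]
We therefore obtain
\[\E\,g(X(t))+\E\int_0^t\gamma_v(t-r,X(r))\,dr=v(t,x)+\E\int_0^t\big(B^rv(t-r)\big)(X(r))\,dr,\]
that is,
\begin{equation}\label{key}
\E\,g(X(t))-v(t,x)=\frac\delta2\,\E\int_0^t\Tr\big[(f(\cdot,u)-f(\cdot,v))D^2v\big](t-r,X(r))\,dr.
\end{equation}
For $v=u$ this is the representation formula. For general $v$, the left-hand side of \eqref{key} is then $u(t,x)-v(t,x)$, and so
\[\|u(t)-v(t)\|_0\leq c\int_0^ts^{-\beta}\|u(s)-v(s)\|_0\,ds,\qquad t\leq T.\]
Gronwall's lemma gives $u=v$.
\end{proof}

The next result is used only for the assertion on classical solutions in Theorem \ref{teo1}.

\begin{Theorem}\label{classical}
A mild solution which belongs to $E^\theta_T$ for some $\theta>1/2$ and all $T$ is regular. A regular function is a mild solution if and only if it is a classical solution.
\end{Theorem}

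\begin{proof}
\emph{Step 1.} Let $u$ be a mild solution with $\theta>1/2$. We have
\[D^2u(t,x)=D^2R_tg(x)+\int_0^tD^2R_{t-s}\gamma_u(s)(x)\,ds.\]
The integrand is measurable in the separable space $\cL_1$, because its matrix entries are measurable. By Lemma \ref{trace}, its trace norm is at most $c(t-s)^{\theta/2-5/4}s^{-\beta}$, and $\theta/2-5/4>-1$. So $D^2u$ is bounded in $\cL_1$ on $[a,T]\times H$. On this set, the integral over $(0,t-h)$ is continuous in $\cL_1$ by Lemma \ref{trace} and dominated convergence, and the integral over $(t-h,t)$ tends to zero uniformly as $h\downarrow0$. Hence $u$ is regular.

\emph{Step 2.} From now on $u$ is any regular function with $u(0)=g$. Put $p=\frac12\Tr[QD^2u]$, so that \eqref{pde} reads $D_tu=\langle Ax,Du\rangle+p+\gamma_u$. For functions on $H$, write $\psi_h\rightsquigarrow\psi$ if the $\psi_h$, $h\in(0,1]$, are uniformly bounded and $\psi_h(y)\to\psi(x)$ as $(h,y)\to(0,x)$, for every $x$. Fix $s>0$. By \eqref{heat},
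\begin{equation}\label{gen}
\frac{R_hu(s)-u(s,e^{hA}\cdot)}h=\frac1{2h}\int_0^h\E\Tr\big[Qe^{rA^\star}D^2u(s,e^{hA}\cdot+\xi_r)e^{rA}\big]dr\rightsquigarrow p(s).
\end{equation}
We have used that $e^{rA^\star}Ke^{rA}\to K$ in $\cL_1$ as $r\downarrow0$, for every $K\in\cL_1$.

If $u$ is a mild solution, then
\[u(s+h)=R_hu(s)+\int_0^hR_r\gamma_u(s+h-r)\,dr.\]
Together with \eqref{gen}, this shows that for $x\in D(A)$ the function $u(\cdot,x)$ has right derivative $\langle Ax,Du\rangle+p+\gamma_u$. A continuous function with a continuous right derivative is of class $C^1$, so $u$ is a classical solution.

\emph{Step 3.} Conversely, let $u$ be a classical solution. For $x\in D(A)$ we can differentiate $r\mapsto u(s+r,e^{(h-r)A}x)$ by the chain rule, since $Du$ is locally bounded and weakly continuous (see the proof of Lemma \ref{nonlin}). The terms containing $A$ cancel, and we get
\[u(s+h,x)-u(s,e^{hA}x)=\int_0^h(p+\gamma_u)(s+r,e^{(h-r)A}x)\,dr.\]
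By continuity this holds for all $x\in H$. Dividing by $h$ and subtracting \eqref{gen}, we find
\[\psi_h:=\frac{u(s+h)-R_hu(s)}h\rightsquigarrow\gamma_u(s).\]
The function $s\mapsto R_{t-s}u(s)(x)$ is continuous on $[0,t]$. Its right difference quotient at $s\in(0,t)$ is $\E\,\psi_h(e^{(t-s-h)A}x+\xi_{t-s-h})$, which tends to $R_{t-s}\gamma_u(s)(x)$. This limit is continuous and integrable on $(0,t)$, and integrating it gives \eqref{mild}.
\end{proof}

\section{Existence and uniqueness of global classical solutions}

We now prove Theorem \ref{teo1}. Fix $\theta=(2\eta+1)/4\in(1/2,\eta)$, take $\kappa$ from Proposition \ref{local}, and put
\[m=\|g\|_\eta,\qquad\bar\delta=\frac\kappa{2(1+m)^2}.\]
Let $\delta\leq\bar\delta$. By Theorems \ref{rep} and \ref{classical}, it suffices to construct a mild solution which belongs to $E^\theta_T$ for all $T$ and satisfies \eqref{bound}.

\subsection{Iteration of the time-one map}\label{iter}
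Suppose first that $\e=1$ and $\|b\|_\theta\leq\kappa/2$, so that \eqref{small} holds. The set
\[\mathcal G=\big\{\phi\in C^\eta_b(H)\ :\ \|\phi\|_0\leq m,\ \ \|\phi\|_\eta\leq2C_0m\big\}\]
contains $g$. For $\phi\in\mathcal G$, Proposition \ref{local} gives a mild solution $u^\phi$ on $[0,2]$ with initial datum $\phi$ and $\|u^\phi(1)\|_\eta\leq2C_0m$. Theorem \ref{rep} gives $\|u^\phi(1)\|_0\leq m$. Thus
\[\phi\in\mathcal G\quad\Longrightarrow\quad u^\phi(1)\in\mathcal G.\]

Define $g_0=g$ and $g_{n+1}=u^{g_n}(1)$. By the semigroup law, $u^{g_n}(1+\cdot)$ is a mild solution on $[0,1]$ with initial datum $g_{n+1}$. By uniqueness it agrees there with $u^{g_{n+1}}$. Hence the formula $u(n+s)=u^{g_n}(s)$, $s\in[0,2]$, defines a function on $[0,\infty)\times H$, and the semigroup law shows that it satisfies \eqref{mild}. Every $t\geq1$ can be written as $n+s$ with $s\in[1,2]$, and $\tn{u^{g_n}}\leq3C_0^2m$ for all $n$. Therefore
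\[\|u(t)\|_\eta+(t\wedge1)^\beta\|u(t)\|_{2+\theta}\leq3C_0^2m,\qquad t>0.\]
Since $\beta=(2+\theta-\eta)/2$, inequality \eqref{interp} yields
\begin{equation}\label{bound1}
\|u(t)\|_\alpha\leq Cm\,(t\wedge1)^{-(\alpha-\eta)/2},\qquad t>0,\quad\alpha\in[\eta,2+\theta].
\end{equation}
The same construction applies to any initial datum in $\mathcal G$.

\subsection{Conclusion of the proof of Theorem \ref{teo1}}
For general $b$ and $\e\in(0,1)$, put
\[\lambda=\frac\kappa{\kappa+2\|b\|_\theta},\qquad\ell=\lambda\e,\qquad\tau=\lambda^2\e,\]
and look for the solution in the form $u_\e(t,x)=U(t/\tau,x/\ell)$. Since $\e\tau=\ell^2$ and $\tau/\ell=\lambda$, the equation for $U$ is \eqref{pde} with $\e=1$, with the same $Q$ and $\delta$, and with data
\[\tilde A=\tau A,\quad\tilde b(y)=\lambda b(\ell y),\quad\tilde\sigma(y,r)=\sigma(\ell y,r),\quad\tilde f(y,r)=f(\ell y,r),\quad\tilde g(y)=g(\ell y).\]
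The mild formulations correspond as well. Indeed, $\e Q_{\tau t}=\ell^2\tilde Q_t$, so that $R^\e_{\tau t}\phi(\ell y)=\tilde R_t[\phi(\ell\,\cdot)](y)$, and $\tau\gamma_{u_\e}(\tau s,\ell y)=\tilde\gamma_U(s,y)$.

As $\tau,\ell\leq1$, the new data satisfy our hypotheses with the same bounds $M$, $q$ and $L$. The constant $c$ in \eqref{AQ} does change, but it enters neither $C_0$ nor $\kappa$. Moreover,
\[\|\tilde g\|_\eta\leq m,\qquad\|\tilde b\|_\theta\leq\lambda\|b\|_\theta\leq\kappa/2.\]
So Subsection \ref{iter} provides a global mild solution $U$ satisfying \eqref{bound1}. Finally, $\|u_\e(t)\|_\alpha\leq\ell^{-\alpha}\|U(t/\tau)\|_\alpha$ and $t/\tau\geq t$, which gives \eqref{bound}. This proves Theorem \ref{teo1} and, by Lemma \ref{lemspde}, Theorem \ref{teo2}. \qed

\section{The large deviation principle}\label{secldp}

In this section $g$ is Lipschitz, the constants do not depend on $\e$, and $\|\cdot\|_\infty$ is the norm of $C([0,t];H)$.

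The process $X^{t,x}_\e$ was obtained by Picard iteration, so it is a measurable function $G_\e(W)$ of the noise. By Girsanov's theorem and the uniqueness in Theorem \ref{teo2}, we have $X^{t,x}_{\varphi,\e}=G_\e(W+\e^{-1/2}\int_0^\cdot\varphi\,ds)$ for every predictable $\varphi$ with paths in $S_N$. In this situation, \cite[Theorem 3.2]{MSZ} states that the large deviation principle of Theorem \ref{teo3} holds, with compact level sets, provided that for every $N>0$:
\begin{enumerate}
\item[C1.] For any predictable processes $\varphi_\e$ with paths in $S_N$, $\|X^{t,x}_{\varphi_\e,\e}-X^{t,x}_{\varphi_\e}\|_\infty\to0$ in probability as $\e\downarrow0$.
\item[C2.] If $\varphi_n\to\varphi$ weakly in $S_N$, then $\|X^{t,x}_{\varphi_n}-X^{t,x}_\varphi\|_\infty\to0$.
\end{enumerate}

\subsection{The limiting equation}
Put $\Sigma_0(s,y)=\sigma(y,g(Z^y(t-s)))$. This function is continuous, and by Gronwall's lemma it is Lipschitz in $y$, uniformly in $s\in[0,t]$. Since $|u_\e|\leq\|g\|_0$, the functions $\Sigma_\e$, $\e\in[0,1)$, are uniformly bounded in $\cL$. Hence \eqref{conv} and Gronwall's lemma give $\E|X^{s,y}_\e(s)-Z^y(s)|\leq c\sqrt\e$ for all $s\leq t$ and $y\in H$. By Theorem \ref{rep} it follows that $|u_\e(s,y)-g(Z^y(s))|\leq c\sqrt\e$, and so
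\begin{equation}\label{close}
\sup_{s\leq t,\ y\in H}\|\Sigma_\e(s,y)-\Sigma_0(s,y)\|_\cL\leq c\sqrt\e.
\end{equation}

The mild solutions of \eqref{skel} are the fixed points in $C([0,t];H)$ of
\[\Psi_\varphi(X)(s)=e^{sA}x+\int_0^se^{(s-r)A}\big[b(X(r))+\Sigma_0(r,X(r))\varphi(r)\big]dr.\]

\begin{Lemma}\label{stab}
For $\varphi\in S_N$, the map $\Psi_\varphi$ has a unique fixed point $X^{t,x}_\varphi$, and
\begin{equation}\label{defect}
\|X-X^{t,x}_\varphi\|_\infty\leq c_N\|X-\Psi_\varphi(X)\|_\infty,\qquad X\in C([0,t];H).
\end{equation}
\end{Lemma}

\begin{proof}
With $k=c(1+|\varphi|)$ we have
\[|\Psi_\varphi(X)(s)-\Psi_\varphi(Y)(s)|\leq\int_0^sk(r)|X(r)-Y(r)|\,dr.\]
So $\Psi_\varphi$ has Lipschitz constant at most $1/2$ for the norm $\sup_{s\leq t}\exp(-2\int_0^sk\,dr)|X(s)|$. This gives the fixed point, and also \eqref{defect} in that norm with constant $2$. The norm is equivalent to $\|\cdot\|_\infty$, uniformly in $\varphi\in S_N$.
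\end{proof}

\subsection{Proof of Conditions C1 and C2}
For C1, apply \eqref{defect} to each path of $X=X^{t,x}_{\varphi_\e,\e}$, with the control $\varphi_\e$. We have
\begin{align*}
X(s)-\Psi_{\varphi_\e}(X)(s)={}&\int_0^se^{(s-r)A}(\Sigma_\e-\Sigma_0)(r,X(r))\varphi_\e(r)\,dr\\
&+\sqrt\e\int_0^se^{(s-r)A}\Sigma_\e(r,X(r))\,dW_r.
\end{align*}
By \eqref{close} and \eqref{conv}, we conclude that $\E\|X^{t,x}_{\varphi_\e,\e}-X^{t,x}_{\varphi_\e}\|_\infty\leq c_N\sqrt\e$.

For C2, apply \eqref{defect} to $X=X^{t,x}_\varphi$, with the control $\varphi_n$. This gives
\[\|X^{t,x}_\varphi-X^{t,x}_{\varphi_n}\|_\infty\leq c_N\sup_{s\leq t}|K_s(\varphi-\varphi_n)|,\qquad K_s\psi=\int_0^se^{(s-r)A}\Sigma_0(r,X(r))\psi(r)\,dr.\]
By \eqref{AQ} and the continuity of translations in $L^2$, the map $s\mapsto\mathbf 1_{(0,s)}(\cdot)\,e^{(s-\cdot)A}$ is continuous from $[0,t]$ to $L^2(0,t;\cL_2)$. As $\Sigma_0$ is bounded, $s\mapsto K_s$ is a continuous path of Hilbert-Schmidt operators from $L^2(0,t;H)$ to $H$. The functions $s\mapsto K_s(\varphi-\varphi_n)$ are therefore equicontinuous and tend to zero at every point, so they tend to zero uniformly. This proves C2 and completes the proof of Theorem \ref{teo3}. \qed

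\end{document}
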